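# Fréchet differentiability of transport quantiles and the asymptotic linearity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz, Sheng, Wu and Avella Medina proved that the transport quantile map has a directional derivative along point masses located in the support of the target. We prove that it is Fréchet differentiable in total variation, with a remainder of optimal order in every dimension $d\ge2$. We extend the influence function to arbitrary contaminating measures on $\mathbb R^d$. We also settle their conjecture that empirical transport quantiles are asymptotically linear: it is true for $d=2$, with an explicit Gaussian limit, and false for every $d\ge3$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $0<\alpha<1$. We assume throughout:

**(H)** $\Omega,\mathcal X\subset\mathbb R^d$ are bounded open convex sets with $C^{1,1}$ boundary. The probability measures $\mu=f\,dz$ on $\Omega$ and $P=p\,dx$ on $\mathcal X$ have densities $f\in C^{0,\alpha}(\overline\Omega)$ and $p\in C^{0,1}(\overline{\mathcal X})$ bounded away from zero.

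For a probability measure $\tilde P$, let $\varphi_{\tilde P}$ be the convex function on $\Omega$, unique up to a constant, whose gradient $Q_{\tilde P}$ pushes $\mu$ to $\tilde P$. Where the gradient does not exist, $Q_{\tilde P}(z)$ is any measurably chosen subgradient. Write $\varphi=\varphi_P$, $Q=Q_P$, $H=D^2\varphi$, and
$$U_{\tilde P}(z)=\max\{|\xi-Q(z)|:\xi\in\partial\varphi_{\tilde P}(z)\}.$$
By the regularity theory of Caffarelli and Chen–Liu–Wang [12], $\varphi\in C^{2,\alpha}(\overline\Omega)$, $H$ is uniformly positive definite, and $Q:\overline\Omega\to\overline{\mathcal X}$ is a $C^{1,\alpha}$ diffeomorphism. Extend its inverse to all of $\mathbb R^d$ by
$$F(x)=\operatorname*{argmax}_{z\in\overline\Omega}\,(x\cdot z-\varphi(z)).$$
Then $F(x)\in\partial\Omega$ for $x\notin\mathcal X$.

Put $A=fH^{-1}$ and $a(v,g)=\int_\Omega A\nabla v\cdot\nabla g$. Primes on exponents denote Hölder conjugates, so $d'=d/(d-1)$. For $y\in\overline\Omega$, let $N_y\in\bigcap_{1<q<d'}W^{1,q}(\Omega)$ be the Neumann function, defined by
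$$a(N_y,g)=g(y)-\int g\,d\mu\quad(g\in C^1(\overline\Omega)),\qquad\int N_y\,d\mu=0.$$
Set
$$k(z,y)=\nabla N_y(z),\qquad I(x;z)=k(z,F(x)),\qquad I_\nu=\int I(x;\cdot)\,\nu(dx).$$
By Lemma 1 below, $I_P=0$. For $x\in\overline{\mathcal X}$, $N_{F(x)}$ is the potential $G_x$ of [1].

### 1.2 Previous results

The main theorem of González-Sanz, Sheng, Wu and Avella Medina [1, Theorem 3.1] assumes $C^{2,1}$ convex supports and $C^{1,\alpha}$ densities. For a fixed $x\in\overline{\mathcal X}$ and $P_t=(1-t)P+t\delta_x$, it states that
$$(Q_{P_t}-Q)/t\to I(x;\cdot)\quad\text{in }C^1_{\rm loc}(\Omega\setminus\{F(x)\}).$$
Globally, it gives convergence of the *potentials* in $L^q$ for $q<d(d+2)/(d^2+2d-4)$. It gives no rate.

The same paper proves $|I(x;z)|\asymp|z-F(x)|^{1-d}$ near the pole. For the empirical measure $P_n$ of an i.i.d. sample $X_1,\dots,X_n\sim P$, its Conjecture 4.4 states that
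$$r_n\Big(Q_{P_n}(z)-Q(z)-\frac1n\sum_{i=1}^nI(X_i;z)\Big)\xrightarrow{\mathbb P}0,\qquad r_n=\begin{cases}\sqrt{n/\log n},&d=2,\\ n^{1/d},&d\ge3.\end{cases}\tag{1}$$
There, (1) is proved only after integration against test functions.

The closest other results are the following.

- Caja-Lopez, Delgadino and Kitagawa [4] prove linear response when the perturbed measures also have nondegenerate Hölder densities. Jin, Tu and Xiong [11] prove sup-norm bounds for potentials under measure perturbations of the Dirichlet problem.
- Limit theorems are known for empirical potentials [2], for scalar functionals [3], and for smoothed maps on the torus [5]. Ghosal and Sen [6] derive local uniform rates for $Q_{P_n}$ from $L^2$ rates, with a loss in the exponent.
- For the uniform measure on the flat torus, Goldman, Huesmann and Otto linearize the empirical map down to the microscopic scale [7, 8, 9]; see also [10]. By stationarity, [9, Theorem 1.2] yields the torus analogue of (1) for $d=2$. These results use constant densities and translation invariance.

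### 1.3 New results

Fix $1<q<d'$ and put $\gamma=1-d/q'\in(0,1)$. Then $\frac1q+\frac1d=1+\frac\gamma d>1$. Unless stated otherwise, constants $C,c>0$ depend only on the data in (H) and on $q$.

**Theorem 1 (Fréchet differentiability).** *Let $\tilde P$ be any probability measure on $\overline{\mathcal X}$, and let $t=\sup_E|\tilde P(E)-P(E)|$. Then*
$$\Big\|Q_{\tilde P}-Q-\int I(x;\cdot)\,(\tilde P-P)(dx)\Big\|_{L^q(\Omega)}\le C\,t^{\frac1q+\frac1d},\tag{2}$$
$$\sup_\Omega U_{\tilde P}\le Ct^{1/d},\qquad\int_E|Q_{\tilde P}-Q|\le Ct\,|E|^{1/d}\quad\text{for all Borel }E\subset\Omega.\tag{3}$$
*For every $x\in\mathcal X$, the measures $(1-t)P+t\delta_x$ attain the orders $t^{1/q+1/d}$ and $t^{1/d}$ as $t\to0$. Moreover $I(x;\cdot)\notin L^{d'}(\Omega)$, so the restriction $q<d'$ is necessary.*

**Theorem 2 (arbitrary contamination).** *Let $\nu$ be any probability measure on $\mathbb R^d$, and $P_t=(1-t)P+t\nu$. There is $C_0$ such that the following hold with $\Omega_t=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>C_0t^{1/d}\}$. The constants do not depend on $\nu$.*

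*(i) We have $\sup_{\Omega_t}U_{P_t}\le Ct^{1/d}$ and*
$$\Big\|\frac{Q_{P_t}-Q}t-I_\nu\Big\|_{L^q(\Omega_t)}\le Ct^{\gamma/d}+C\int_{\mathbb R^d\setminus\overline{\mathcal X}}\min\{1,(1+|x|)t^{1/d}\}^{\gamma/2}\,\nu(dx).$$

*(ii) As $t\to0$, $(Q_{P_t}-Q)/t\to I_\nu$ locally uniformly on $\Omega\setminus\operatorname{supp}F_\#\nu$. If $p\in C^{1,\alpha}(\overline{\mathcal X})$, the convergence holds in $C^1_{\rm loc}$ there.*

*(iii) Let $\nu=\delta_x$ with $x\in\overline{\mathcal X}$, let $z\in\Omega'\Subset\Omega$, and let $R=|z-F(x)|>0$. With $\kappa=\frac{\alpha}{2(d+\alpha)}$,*
$$\Big|\frac{Q_{P_t}(z)-Q(z)}t-I(x;z)\Big|\le C_{\Omega'}\,R^{1-d}\Big(\frac{t^{1/d}}R\Big)^{\kappa}.$$

These theorems contain the convergence statements of [1, Theorem 3.1], under weaker hypotheses. They have three further consequences.

- The influence function exists at every $x\in\mathbb R^d$. An outlier $x$ has the same influence as the boundary point $Q(F(x))$.
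- Despite the pole, the maximal bias on compact subsets of $\Omega$ is $O(t^{1/d})$.
- For $\nu=\delta_x$ with $x\in\overline{\mathcal X}$, the convex cell sent to $x$ has volume $\asymp t$ and lies in $B(F(x),Ct^{1/d})$. It is therefore comparable to a ball. This was known only for $d\ge3$ [1, Proposition 3.5].

**Theorem 3 (empirical quantiles).** *Fix $z\in\Omega$; constants may depend on $z$. Let $S_n=\frac1n\sum_iI(X_i;z)$. Put $L(\rho)=\log(e+1/\rho)$ if $d=2$, and $L(\rho)=1$ if $d\ge3$.*

*(i) For all $n\ge1$ and $\rho>0$,*
$$\mathbb P(U_{P_n}(z)>\rho)\le C\exp(-cn\rho^d/L(\rho)).$$

*(ii) If $d=2$, then (1) holds, and*
$$\sqrt{\frac n{\log n}}\,\big(Q_{P_n}(z)-Q(z)\big)\ \Rightarrow\ \mathcal N\Big(0,\ \frac{\nabla Q(z)}{8\pi\sqrt{f(z)\,p(Q(z))}}\Big).$$

*(iii) If $d\ge3$, then (1) fails. For all large $\lambda$,*
$$\liminf_{n\to\infty}\mathbb P\big(n^{1/d}|Q_{P_n}(z)-Q(z)-S_n|>\lambda\big)\ge c\lambda^{-d'}.$$

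For $d\ge3$, part (i) bounds the tails of $n^{1/d}|Q_{P_n}(z)-Q(z)|$ by $Ce^{-c\lambda^d}$. This rules out the heavy-tailed limit suggested in [1]. The bound in (i) has optimal form for $d\ge3$: for small $\rho$, the ball $B(Q(z),\rho)$ contains no sample point with probability at least $e^{-Cn\rho^d}$, and then $U_{P_n}(z)\ge\rho$.

We do not identify a limit law for $d\ge3$. We also do not claim that $\kappa$, or the outlier term in Theorem 2(i), is optimal.

### 1.4 Standard facts

**(M1)** If $\phi$ is convex and $\nabla\phi$ pushes a density $\sigma_0$ to a density $\sigma_1$, then $\sigma_0=\sigma_1(\nabla\phi)\det D^2\phi$ a.e. on $\{\sigma_0>0\}$. Here $D^2\phi$ is the Alexandrov Hessian (McCann [14]).

**(M2)** The points that are subgradients of a convex function $\phi$ at two different points form a Lebesgue null set [15]. Hence, if $\nabla\phi$ pushes an absolutely continuous measure $\sigma_0$ to $\sigma_1$, and $\sigma_1$ is absolutely continuous on $\partial\phi(E)$, then $\sigma_1(\partial\phi(E))=\sigma_0(E)$.

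**(M3)** Let $\phi$ be convex on a convex set $S$ with $B_c\subset S\subset B_1$, and affine on $\partial S$. If its Monge–Ampère measure has a density between two positive constants, then $\phi$ satisfies interior $C^{1,\epsilon}$ estimates for some $\epsilon>0$. If moreover the density is locally $C^{0,\theta}$, $0<\theta<1$, then $\phi$ satisfies interior $C^{2,\theta}$ estimates (Caffarelli; see [15, Chapter 4]).

**(M4)** A convex Alexandrov solution of $\det D^2\phi=\text{const}>0$ on $\mathbb R^d$ is a quadratic polynomial (Jörgens–Calabi–Pogorelov; see [15, Chapter 4]).

We also use two facts about the conormal problem with $C^{0,\alpha}$ coefficients.

**(E1)** Let $1<s<\infty$, and let $\ell\in W^{1,s'}(\Omega)^*$ satisfy $\ell(1)=0$. Then $a(v,\cdot)=\ell$ has a solution $v\in W^{1,s}(\Omega)$, unique up to constants, and $\|\nabla v\|_s\le C_s\|\ell\|$ [17]. In particular $N_y$ is well defined.

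**(E2)** (Schauder estimate; see [18, Chapter 5].) For $y\in\overline\Omega$ and $R\le\operatorname{diam}\Omega$, put $D_R=\Omega\cap B(y,R)$ and $\|w\|_R^*=\sup_{D_R}|w|+R^\alpha[w]_{C^{0,\alpha}(D_R)}$. If $a(v,\zeta)=\int_\Omega(\Phi\cdot\nabla\zeta+\psi\zeta)$ for all $\zeta\in C_c^1(B(y,R))$, then
$$\|\nabla v\|^*_{R/2}\le C\Big(R^{-d-1}\int_{D_R}|v|+\|\Phi\|_R^*+R\|\psi\|_\infty\Big).$$
It suffices that $v\in W^{1,s}$ for some $s>1$, because cutoffs and (E1) raise the integrability locally.

## 2. The kernel

Let $\eta_r$ be a standard even mollifier supported in $B(0,r)$.

**Lemma 1.** *(a) We have $|k(z,y)|\le C|z-y|^{1-d}$. If $|z'-z|\le|z-y|/4$, then*
$$|k(z',y)-k(z,y)|\le C|z'-z|^\alpha|z-y|^{1-d-\alpha}.$$

*(b) For $B(z,r)\subset\Omega$, let $g_{z,r}(y)=\int\eta_r(z-w)k(w,y)\,dw$. Then $\int g_{z,r}\,d\mu=0$ and $\int k(z,y)\,\mu(dy)=0$. For Lipschitz $v$, componentwise,*
$$a(v,g_{z,r})=(\eta_r*\nabla v)(z).$$
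*With $R=r+|y-z|$, we have $|g_{z,r}(y)|\le CR^{1-d}$ and $\|\nabla g_{z,r}\|^*_{R/4}\le CR^{-d}$, the ball being centred at $y$.*

*(c) Fix $z_0\in\Omega$ and put $A_0=A(z_0)$. As $z,y\to z_0$ with $z\ne y$,*
$$k(z,y)=k_0(z-y)+o(|z-y|^{1-d}),\qquad k_0(w)=\frac{-A_0^{-1}w}{|\mathbb S^{d-1}|\sqrt{\det A_0}\,(w\cdot A_0^{-1}w)^{d/2}}.$$

*Proof.* For a bounded vector field $\Phi$, let $g_\Phi$ solve $a(g_\Phi,\zeta)=\int\Phi\cdot\nabla\zeta$ for all $\zeta$, with $\int g_\Phi\,d\mu=0$. By (E1),
$$\|\nabla g_\Phi\|_s\le C_s\|\Phi\|_s\quad(1<s<\infty),\qquad g_\Phi(y)=a(N_y,g_\Phi)=\int\Phi\cdot k(\cdot,y).\tag{4}$$

(a) Suppose $|\Phi|\le1$ and $\Phi$ is supported in a ball of radius $R\le\operatorname{diam}\Omega$. Take $1<s_1<d<s_2$. Bound the mean of $g_\Phi$ over $\Omega\cap B(y,R)$ by Sobolev's inequality, and its oscillation there by Morrey's inequality. This gives
$$|g_\Phi(y)|\le C\sum_{i=1,2}R^{1-d/s_i}\|\nabla g_\Phi\|_{s_i}\le CR.$$
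By (4), the integral of $|k(\cdot,y)|$ over any ball of radius $R$ is at most $CR$. Now apply (E2) on $B(z,|z-y|/2)$ to $N_y$ minus its mean there, with $\psi=-f$, and use Poincaré's inequality.

(b) The components of $g_{z,r}$ are the functions $g_\Phi$ with $\Phi=\eta_r(z-\cdot)e_i$. This gives the two identities for $g_{z,r}$. The bound on $|g_{z,r}|$ follows from (a). The gradient bound follows from (E2) on $B(y,R/2)$, where $\Phi$ vanishes unless $R\le4r$. Letting $r\to0$ gives $\int k(z,y)\,\mu(dy)=0$ by dominated convergence.

(c) Let $z_j,y_j\to z_0$ and $R_j=|z_j-y_j|>0$. By (a), a subsequence of the fields $w\mapsto R_j^{d-1}k(y_j+R_jw,y_j)$ converges in $L^1_{\rm loc}$, and locally uniformly away from $0$. The limit $k_\infty$ is a gradient, satisfies $-\operatorname{div}(A_0k_\infty)=\delta_0$, and vanishes at infinity. The same is true of $k_0$. By Liouville's theorem, $k_\infty=k_0$. ∎

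By (4) and Morrey's inequality, we also have
$$\|g_\Phi\|_{C^{0,\gamma}(\overline\Omega)}\le C\|\Phi\|_{q'},\qquad\|k(\cdot,y)-k(\cdot,y')\|_q\le C|y-y'|^\gamma.\tag{5}$$

## 3. Proof of Theorem 1

The linearization error will be a measure of mass $O(t)$ that is much smaller when tested against smooth functions. Interpolating between these two facts gives (2).

Let $\tilde P$ be a probability measure on $\overline{\mathcal X}$. Write $\tilde\varphi=\varphi_{\tilde P}$, $\tilde Q=Q_{\tilde P}$, $U=U_{\tilde P}$, $u=\tilde\varphi-\varphi$, and $V=\nabla u\circ F$ on $\mathcal X$. All subgradients of $\tilde\varphi$ lie in $\overline{\mathcal X}$, so $u$ is Lipschitz.

For $h\in C^1(\overline{\mathcal X})$, the chain rule gives $a(u,h\circ Q)=\int\nabla h\cdot V\,dP$. Since $x\mapsto x+V(x)$ pushes $P$ to $\tilde P$, we obtain, as in [1, Lemma 5.4],
$$\int h\,d(\tilde P-P)-a(u,h\circ Q)=\int\big[h(x+V)-h(x)-\nabla h(x)\cdot V\big]\,dP.\tag{6}$$

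The next lemma is a monotonicity argument in the spirit of [19].

**Lemma 2.** *If $y\in\Omega$ and $\lambda=U(y)$, then $|\{|\nabla u|\ge c\lambda\}|\ge c\lambda^d$.*

*Proof.* Take $\xi\in\partial\tilde\varphi(y)$ with $|\xi-Q(y)|=\lambda$, and let $\bar x=(\xi+Q(y))/2\in\overline{\mathcal X}$. For a.e. $x\in\mathcal X\cap B(\bar x,\epsilon\lambda)$, with $w=F(x)$, monotonicity gives
$$\nabla u(w)\cdot(w-y)\ge(\xi-x)\cdot(w-y)=(Q(w)-Q(y))\cdot(w-y)+2(\bar x-x)\cdot(w-y).$$
The map $Q$ is Lipschitz and strongly monotone, and $|Q(w)-Q(y)|\ge(\frac12-\epsilon)\lambda$. For a small fixed $\epsilon$, the right side is therefore at least $c\lambda|w-y|$. These points $w$ fill a set of measure at least $c\lambda^d$. ∎

Assume $t>0$, and put
$$\tau=t+\|\nabla u\|_{L^1(\Omega)},\qquad\delta=\tau^{1/d}.$$
The key lemma uses the determinant inequality behind McCann's displacement convexity [14].

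**Lemma 3.** *There is a signed measure $m$ on $\overline\Omega$ with $|m|(\overline\Omega)\le C\tau$ and $a(u,g)=\int g\,dm$ for all $g\in C^1(\overline\Omega)$.*

*Proof.* Let $P_0=P\wedge\tilde P$ and $\theta=(dP_0/d\tilde P)\circ\tilde Q$. Then $0\le\theta\le1$, $\int(1-\theta)\,d\mu=t$, and $\tilde Q$ pushes $\theta\mu$ to $P_0\le P$. By (M1), $\det D^2\tilde\varphi\ge\theta f/p(\tilde Q)$ a.e. in $\Omega$.

Since $\det H=f/p(Q)$ and $p$ is Lipschitz,
$$\Big(\frac{\det D^2\tilde\varphi}{\det H}\Big)^{1/d}\ge1-\omega,\qquad\omega=\min\{1,\,1-\theta+C|\nabla u|\},\qquad\int_\Omega\omega\le C\tau.$$

For $0<\epsilon<1$ let $Q_\epsilon=(1-\epsilon)Q+\epsilon\tilde Q$. Concavity of $\det^{1/d}$ on nonnegative symmetric matrices gives
$$\det\nabla Q_\epsilon\ge(1-\epsilon\omega)^d\det H\ge(1-d\epsilon\omega)\det H\quad\text{a.e.}$$
The map $Q_\epsilon$ is the gradient of a strongly convex function, and it takes values in the convex set $\overline{\mathcal X}$. So it pushes $\mu$ to a density $p_\epsilon$ on $\mathcal X$. For $0\le\chi\in C^1(\overline{\mathcal X})$, (M1) yields
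$$\int_\Omega\chi(Q_\epsilon)\det\nabla Q_\epsilon=\int_{\{p_\epsilon>0\}}\chi\le\int_{\mathcal X}\chi=\int_\Omega\chi(Q)\det H.$$
Combine the last two displays, divide by $\epsilon$, and let $\epsilon\to0$:
$$\int_{\mathcal X}\nabla\chi\cdot V\,dx=\int_\Omega\nabla\chi(Q)\cdot\nabla u\,\det H\le d\int_\Omega\chi(Q)\,\omega\det H\le C\tau\|\chi\|_\infty.$$
Applying this to $\|\chi\|_\infty\pm\chi$ gives $|\int\nabla\chi\cdot V\,dx|\le C\tau\|\chi\|_\infty$ for every $\chi\in C^1(\overline{\mathcal X})$. By extension and mollification, the same holds for Lipschitz $\chi$.

Finally, with $h=g\circ F$,
$$|a(u,g)|=\Big|\int_{\mathcal X}\nabla(ph)\cdot V-\int_{\mathcal X}h\,\nabla p\cdot V\Big|\le C\tau\|g\|_\infty.$$
The Riesz representation theorem gives $m$. ∎

**Step 1: bounds on the displacement.** By density, Lemma 3 applies to $g=g_\Phi$. Together with (4) and Lemma 1(a), this gives
$$\nabla u=\int k(\cdot,y)\,m(dy),\qquad\int_E|\nabla u|\le C\tau|E|^{1/d}.\tag{7}$$
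Hence $|\{|\nabla u|\ge\lambda\}|\le C(\tau/\lambda)^{d'}$. Comparing with Lemma 2, and then integrating the distribution function, we get
$$\sup_\Omega U\le C\delta,\qquad\int_{\mathcal X}|V|^s\le C_s\tau\delta^s\quad\text{for }s>d'.\tag{8}$$

**Step 2: duality.** Let $\Lambda=Q_\#m-(\tilde P-P)$, a measure of total variation at most $C\tau$. Take a bounded $\Phi$ with $\|\Phi\|_{q'}\le1$, and put $h=g_\Phi\circ F$. By (4) and (7),
$$\int_\Omega\Phi\cdot(\nabla u-I_{\tilde P})=\Lambda(h).$$
We claim that
$$|\Lambda(h)|\le C\tau\delta^\gamma.\tag{9}$$

By (5), $h$ extends to $\mathbb R^d$ with $\|h\|_{C^{0,\gamma}}\le C$. Let $h_r=\eta_r*\eta_r*h$. Then $\|h-h_r\|_\infty\le Cr^\gamma$, and $\|D^jh_r\|_\infty\le Cr^{\gamma-j}$ for $j=2,3$. In particular $|\Lambda(h-h_\delta)|\le C\tau\delta^\gamma$.

If $d\ge3$, then $2>d'$, so (6) and (8) give
$$|\Lambda(h_\delta)|\le C\delta^{\gamma-2}\int|V|^2\le C\tau\delta^\gamma.$$
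This proves (9) for $d\ge3$.

**Step 3: the claim for $d=2$.** Here the previous bound would lose a logarithm, so we use cancellation. Put $Z=\sqrt p\,V\,\mathbf 1_{\mathcal X}$ and $\Psi=Z\otimes Z$. By (6), Taylor's formula, and (8) with $s=3$,
$$\Lambda(h_\delta)=-\frac12\int_{\mathbb R^2}D^2h_\delta:\Psi+O(\tau\delta^\gamma).$$

We first estimate translations of $\Psi$. By (7), $Z=\int Z_y\,m(dy)$, where $Z_y(x)=\sqrt{p(x)}\,k(F(x),y)\mathbf 1_{\mathcal X}(x)$. Fix $s\in(\frac2{1+\alpha},2)$ and $|v|\le\delta$. By Lemma 1(a), the ball $B(Q(y),C\delta)$ contributes at most $C\delta^{2-s}$ to $\|Z_y(\cdot+v)-Z_y\|_s^s$. On a dyadic annulus of radius $R\ge C\delta$ about $Q(y)$ there are two contributions.

- Where $x$ and $x+v$ both lie in $\mathcal X$, the difference is at most $C\delta^\alpha R^{-1-\alpha}$.
- Where exactly one of them lies in $\mathcal X$, the difference is at most $C/R$. By convexity, this set meets each line parallel to $v$ in length at most $2\delta$. So its area in the annulus is at most $C\delta R$.

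Since $s(1+\alpha)>2$ and $s>1$, summing over the annuli gives
$$\|Z_y(\cdot+v)-Z_y\|_s^s\le C\delta^{2-s}+C\sum_R\big(\delta^{\alpha s}R^{2-s-\alpha s}+\delta R^{1-s}\big)\le C\delta^{2-s}.$$
By Minkowski's inequality, Hölder's inequality, (8) and $\tau=\delta^2$,
$$\|\Psi(\cdot+v)-\Psi\|_1\le2\|Z\|_{s'}\|Z(\cdot+v)-Z\|_s\le C\delta^{1+2/s'}\cdot\tau\delta^{2/s-1}=C\tau\delta^2.$$
By the triangle inequality, $\|\Psi(\cdot+v)-\Psi\|_1\le C\tau\delta r$ whenever $r\ge\delta$ and $|v|\le r$. Since $\int D^2\eta_r=0$, it follows that $\|D^2\eta_r*\Psi\|_1\le C\tau\delta/r$ for $r\ge\delta$.

Now $h_r-h_{2r}=(\eta_r+\eta_{2r})*(\eta_r-\eta_{2r})*h$, and $\|(\eta_r-\eta_{2r})*h\|_\infty\le Cr^\gamma$. Therefore
$$\Big|\int D^2(h_r-h_{2r}):\Psi\Big|\le C\tau\delta\,r^{\gamma-1}.$$
Sum over $r=2^i\delta$, $i\ge0$, using $\gamma<1$ and $\|D^2h_r\|_\infty\to0$ as $r\to\infty$. This proves (9) for $d=2$.

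**Step 4: replacing $\tau$ by $t$.** By (9), $\|\nabla u-I_{\tilde P}\|_q\le C\tau^{1+\gamma/d}$. By Lemma 1, $\|I_{\tilde P}\|_1=\|I_{\tilde P}-I_P\|_1\le Ct$. Hence
$$\tau\le Ct+C\tau^{1+\gamma/d}.$$
Optimal maps converge in measure when their targets converge weakly [13, Corollary 5.23]. So $\tau\to0$ as $t\to0$, uniformly in $\tilde P$. Thus $\tau\le Ct$ for $t\le t_0$. The same holds for $t>t_0$ because $\tau$ is bounded. This proves (2), and (3) follows from (7) and (8).

**Step 5: optimality.** Let $\tilde P=(1-t)P+t\delta_x$ with $x\in\mathcal X$. The set $\{\tilde Q=x\}$ has $\mu$-measure $t$, so it contains a point at distance at least $ct^{1/d}$ from $F(x)$. Hence $\sup U\ge ct^{1/d}$.

By Lemma 1(c), $|I(x;z)|\ge c|z-F(x)|^{1-d}$ near $F(x)$, so $I(x;\cdot)\notin L^{d'}$. On $B(F(x),\epsilon t^{1/d})$, (3) gives
$$|\nabla u-tI(x;\cdot)|\ge(c\epsilon^{1-d}-C)\,t^{1/d}\ge t^{1/d}$$
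for a small fixed $\epsilon$ and all small $t$. So the left side of (2) is at least $ct^{1/q+1/d}$. ∎

## 4. Proof of Theorem 2

Write $\varphi_t=\varphi_{P_t}$, $u=\varphi_t-\varphi$ and $\delta=t^{1/d}$.

**Step 1: moving outliers into the support.** Define
$$\psi(x)=\sup_{y\in\Omega}(x\cdot y-\varphi_t(y)),\qquad\hat\varphi(y)=\max_{x\in\overline{\mathcal X}}(x\cdot y-\psi(x)),\qquad\hat P=(\nabla\hat\varphi)_\#\mu.$$
The function $\psi$ is finite and convex on $\mathbb R^d$. For $y\in\Omega$, the maximizers of $x\mapsto x\cdot y-\psi(x)$ over $\mathbb R^d$ form $\partial\varphi_t(y)$. Its maximizers over $\overline{\mathcal X}$ form $\partial\hat\varphi(y)$.

Thus $\nabla\hat\varphi=Q_{P_t}$ a.e. outside $O=\{Q_{P_t}\notin\overline{\mathcal X}\}$, and so $\hat P\ge(1-t)P$. The measure $\hat P$ is carried by $\overline{\mathcal X}$ and is within total variation distance $t$ of $P$. Theorem 1 applies to it.

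For $C_0$ large, (3) gives $\partial\hat\varphi(y)\subset\mathcal X$ for every $y\in\Omega_t$. An interior maximizer of a concave function is a global maximizer. So the convex set $\partial\varphi_t(y)$ meets $\overline{\mathcal X}$ exactly in $\partial\hat\varphi(y)\subset\mathcal X$. Consequently
$$\partial\varphi_t=\partial\hat\varphi\quad\text{and}\quad U_{P_t}\le C\delta\qquad\text{on }\Omega_t.\tag{10}$$

**Step 2: locating the preimages of outliers.** We claim that
$$y\in\Omega,\quad x\in\partial\varphi_t(y)\quad\Longrightarrow\quad|y-F(x)|^2\le C(1+|x|)\delta.\tag{11}$$
We may assume $t$ is small. Put $\bar y=(y+F(x))/2$. By convexity of $\Omega$, there is $w\in\Omega_t$ with $|w-\bar y|\le C\delta$. Monotonicity of $\partial\varphi_t$ and (10) give
$$(x-Q(w))\cdot(y-w)\ge-C\delta.$$
The definition of $F$ gives $(x-Q(F(x)))\cdot(F(x)-w)\ge0$, and hence
$$(x-Q(w))\cdot(F(x)-w)\ge c|F(x)-w|^2.$$
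Adding the two inequalities,
$$c|F(x)-w|^2\le C\delta+2(x-Q(w))\cdot(\bar y-w)\le C(1+|x|)\delta.$$
Since $|y-F(x)|\le2|F(x)-w|+C\delta$, (11) follows.

**Step 3: proof of (i).** By (5),
$$\|I_{\hat P}-tI_\nu\|_q=\|I_{\hat P}-I_{P_t}\|_q\le C\int_O|F(\nabla\hat\varphi(y))-F(Q_{P_t}(y))|^\gamma\,\mu(dy).$$
We have $|F(\nabla\hat\varphi(y))-y|\le C\delta$ by (3), and (11) bounds $|F(Q_{P_t}(y))-y|$. Also $Q_{P_t}$ pushes $\mu|_O$ to the restriction of $t\nu$ to $\mathbb R^d\setminus\overline{\mathcal X}$. So the right side is at most $Ct$ times the integral in (i). Combining this with (10), and with (2) for $\hat P$, proves (i).

**Step 4: local regularity.** This step is a rescaled form of the argument in [1, Section 5.3]. Let $t\le\frac12$, and write $B_R=B(z,R)$. Suppose that $B_{2R}\subset\Omega\setminus\operatorname{supp}F_\#\nu$ and $R\ge C_1\delta$, with $C_1$ large. We claim that
$$\|\nabla u\|^*_{cR}\le CtR^{1-d},\qquad\text{and}\qquad\|D^2u\|^*_{cR}\le CtR^{-d}\ \text{ if }p\in C^{1,\alpha}.\tag{12}$$

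By (10), $\partial\varphi_t(B_R)\subset Q(B_{2R})$, and on this set $P_t=(1-t)P$. By (M2), $\varphi_t$ is an Alexandrov solution of
$$\det D^2\varphi_t=\frac f{(1-t)\,p(\nabla\varphi_t)}\quad\text{in }B_R.$$
Also $|u-u(z)|\le CR^2/C_1$ on $B_R$. Choose $c_1$ small and then $C_1$ large. The section
$$\{y\in B_R:\varphi_t(y)<\varphi_t(z)+Q(z)\cdot(y-z)+c_1R^2\}$$
then lies between $B_{4cR}$ and $B_{R/2}$.

Apply (M3) after rescaling by $R$. The $C^{1,\epsilon}$ estimate makes the right side of the equation Hölder continuous. The resulting $C^2$ estimate makes it $C^{0,\alpha}$. Hence $\|D^2\varphi_t\|^*_{2cR}\le C$, and by the equation $D^2\varphi_t\ge c\,\mathrm{Id}$ on $B_{2cR}$.

Subtracting the logarithms of the equations for $\varphi_t$ and $\varphi$ gives
$$\operatorname{tr}(G\,D^2u)+\mathbf b\cdot\nabla u=-\log(1-t),\qquad G=\int_0^1(H+sD^2u)^{-1}ds.$$
Here $G$ is uniformly elliptic with $\|G\|^*_{2cR}\le C$, and $\mathbf b$ is bounded because $\log p$ is Lipschitz. If $p\in C^{1,\alpha}$, we can take $\mathbf b=\int_0^1\nabla\log p(Q+s\nabla u)\,ds$, which is bounded in $C^{0,\alpha}$.

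By (3), (10) and Poincaré's inequality, after subtracting a constant from $u$ we have $R^{-d}\int_{B_R}|u|\le CtR^{2-d}$. The local maximum principle, the $W^{2,s}$ estimate and the Schauder estimate [16, Theorems 9.20, 9.11 and 6.2] now give (12).

**Step 5: proof of (ii) and (iii).** The bound in (i) tends to zero by dominated convergence. Part (ii) then follows from (12) and the Arzelà–Ascoli theorem.

In (iii), let constants depend on $\Omega'$. If $R\le C\delta$, the claim follows from (3) and Lemma 1(a). Otherwise let $\mathcal E=\nabla u/t-I(x;\cdot)$. By (12) and Lemma 1(a), $\mathcal E$ has $\alpha$-Hölder seminorm at most $CR^{1-d-\alpha}$ on $B(z,cR)$.

Choose $q$ so that $\gamma=\frac12$. Then $d/q=d-\frac12$, and (2) gives $\|\mathcal E\|_q\le C\delta^{1/2}$. Averaging over $B(z,\sigma R)$ with $\sigma\le c$, we obtain
$$|\mathcal E(z)|\le CR^{1-d}\big(\sigma^\alpha+\sigma^{-d}(\delta/R)^{1/2}\big).$$
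Take $\sigma=c(\delta/R)^{1/(2d+2\alpha)}$. ∎

## 5. A deterministic pointwise estimate

Empirical measures are at total variation distance $1$ from $P$, so they need a different argument. We rescale by the size of the displacement and use (M4) to show that the displacement is nearly constant at that scale. Its value is then determined by the linear problem.

The idea of a large-scale regularity theory for rough transport data is due to Goldman, Huesmann and Otto [7]. Our proof is by compactness, in the style of Avellaneda and Lin's method in homogenization.

Fix $z\in\Omega$; constants may now depend on $z$. Put $\beta=\alpha/4$ and $s_\rho=(\log(1/\rho))^{-2}$. We keep the notation of Section 3 and write $\tilde\mu=F_\#\tilde P$.

**Lemma 4.** *Let $\tilde P_j$ be probability measures on $\overline{\mathcal X}$. Let $y_j\to z$, $\rho_j\to0$, $s_j=s_{\rho_j}$ and $\rho_j\le\lambda_j=o(s_j)$. Assume:*

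*(a) $\|\nabla u_j\|_2\le\rho_j^{1-\beta}$;*

*(b) $U_j(y)\le6\lambda_j(1+|y-y_j|/\lambda_j)^\beta$ whenever $|y-y_j|\le s_j$;*

*(c) $\lambda_j^{-d}\int\zeta((y-y_j)/\lambda_j)\,\tilde\mu_j(dy)\to f(z)\int\zeta$ for every $\zeta\in C_c(\mathbb R^d)$.*

*Then there are a subsequence and a vector $b$ such that $(\xi-Q(y_j))/\lambda_j\to b$, uniformly over $\xi\in\partial\tilde\varphi_j(y_j)$. Moreover, there is a constant $K_0$ such that, if $K\ge K_0$, $K\lambda_j\le r_j\le2K\lambda_j$ and $|y_j'-y_j|\le d\,r_j$, then along this subsequence*
$$\limsup_j\Big|\,b-\frac1{\lambda_j}\int g_{y_j',r_j}\,d\tilde\mu_j\Big|\le CK^{-\alpha/2}.\tag{13}$$

*Proof.* By Lemma 2 and (a),
$$\sup_\Omega U_j\le C\rho_j^{2(1-\beta)/(d+2)}=o(s_j).\tag{14}$$
Fix a small $c_0>0$. By (b) and (14), there is $K_0\ge1$ such that, for large $j$,
$$U_j(y)\le c_0(K_0\lambda_j+|y-y_j|)\quad\text{for all }y\in\Omega.\tag{15}$$

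*The blow-up limit.* Set $H_0=H(z)$ and
$$\phi_j(w)=\lambda_j^{-2}\big[\tilde\varphi_j(y_j+\lambda_jw)-\tilde\varphi_j(y_j)-\lambda_jQ(y_j)\cdot w\big].$$
By (b), a subsequence converges locally uniformly to a convex function $\phi$ on $\mathbb R^d$. Then $\nabla\phi_j\to\nabla\phi$ a.e., and $|\nabla\phi(w)-H_0w|\le6(1+|w|)^\beta$.

The maps
$$\sigma_j(w)=\lambda_j^{-1}\big[F(\tilde Q_j(y_j+\lambda_jw))-y_j\big]$$
converge a.e. to $H_0^{-1}\nabla\phi$. By (15), $|\sigma_j(w)|\ge(|w|-K_0)/2$ on their whole domain.

The left side of (c) equals $\int\zeta(\sigma_j(w))f(y_j+\lambda_jw)\,dw$, and the integrand is supported in a fixed ball. Dominated convergence shows that $H_0^{-1}\nabla\phi$ preserves Lebesgue measure. By (M2), $\det D^2\phi=\det H_0$ in the Alexandrov sense.

By (M4) and the sublinear bound on $\nabla\phi(w)-H_0w$, we have $\nabla\phi(w)=H_0w+b$ for some $b$. Since $\phi$ is $C^1$, the subgradients of $\phi_j$ converge to $\nabla\phi$ locally uniformly. This proves the first assertion. It also gives
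$$\lambda_j^{-1}(\eta_{r_j}*\nabla u_j)(y_j')\to b.\tag{16}$$

*Identifying $b$.* Apply (6) to the components of $h=g_{y_j',r_j}\circ F$. By Lemma 1(b), the left side is
$$\int g_{y_j',r_j}\,d\tilde\mu_j-(\eta_{r_j}*\nabla u_j)(y_j').$$
Put $R(y)=r_j+|y-y_j|$, which is comparable to $r_j+|y-y_j'|$. For $c_0$ small, (15) shows that $F$ maps the segment $[Q(y),\tilde Q_j(y)]$ into the ball about $y$ on which Lemma 1(b) applies. Since $F\in C^{1,\alpha}(\overline{\mathcal X})$, the right side of (6) is bounded by
$$C\int_\Omega|\nabla u_j|^{1+\alpha}R^{-d-\alpha}\,dy.$$

Note that $\beta(1+\alpha)\le\alpha/2$. By (b), the region $|y-y_j|\le s_j$ contributes at most
$$C\lambda_j^{1+\alpha/2}\int_{\mathbb R^d}R^{-d-\alpha/2}\,dy\le C\lambda_jK^{-\alpha/2}.$$
By (a), the remaining region contributes at most $Cs_j^{-d-\alpha}\rho_j^{1+\alpha/2}=o(\lambda_j)$. With (16), this proves (13). ∎

We now derive hypothesis (b) from finitely many tests on the data. Put $r_0=\operatorname{dist}(z,\partial\Omega)/(2d)$. Let $\mathcal D_\rho$ be the family of half-open dyadic cubes $J$ whose side $r_J$ and centre $y_J$ satisfy
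$$\rho\le r_J\le r_0,\qquad|y_J-z|\le\min\{r_0,\ \rho(r_J/\rho)^{1/\beta}\}.$$
Call $\tilde P$ **$(\epsilon,\rho)$-good** if $\|\nabla u\|_2\le\rho^{1-\beta}$ and, for every $J\in\mathcal D_\rho$,
$$|\tilde\mu(J)-\mu(J)|\le\epsilon r_J^d,\qquad\Big|\int g_{y_J,r_J}\,d\tilde\mu\Big|\le\epsilon r_J.\tag{17}$$

For $\delta>0$ define the barrier
$$\Theta_\delta(y)=D(y)+D(y)^{1-\beta}|y-z|^\beta,\qquad D(y)=\delta\,e^{|y-z|/s_\rho}.$$
If $\lambda=\Theta_\delta(y)$ and $|y'-y|\le s_\rho$, then $D(y')\le eD(y)$ and $D(y)\le\lambda$. Therefore
$$\Theta_\delta(y')\le e\big(\lambda+\lambda^{1-\beta}|y'-y|^\beta\big)\le6\lambda(1+|y'-y|/\lambda)^\beta.\tag{18}$$

**Proposition 5.** *There are $\epsilon,\rho_0>0$ and $M\ge1$ with the following property. If $\rho\le\rho_0$ and $\tilde P$ is $(\epsilon,\rho)$-good, then $U\le\Theta_{M\rho}$ on $\Omega$. In particular $U(z)\le M\rho$.*

*Proof.* Suppose not. Then there are $(1/j,\rho_j)$-good measures, with $\rho_j\to0$, for which the least $\delta_j$ such that $U_j\le\Theta_{\delta_j}$ satisfies $\delta_j>j\rho_j$.

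Choose $y_j$ with $U_j(y_j)>\Theta_{\delta_j/2}(y_j)$, and put $\lambda_j=\Theta_{\delta_j}(y_j)$. Then
$$U_j(y_j)\ge\lambda_j/2.\tag{19}$$

We verify the hypotheses of Lemma 4. Condition (a) holds by definition, and it implies (14). By (19), $\lambda_j=o(s_j)$. For large $j$ we have $\rho_je^{|y_j-z|/s_j}\le\lambda_j\le1$, so $|y_j-z|\le1/\log(1/\rho_j)\to0$. Condition (b) follows from (18).

Next, $\lambda_j\ge\delta_j$ and $\lambda_j\ge\delta_j^{1-\beta}|y_j-z|^\beta$. Since $\delta_j/\rho_j\to\infty$, we get $\lambda_j/\rho_j\to\infty$ and
$$\lambda_j+|y_j-z|\le2\delta_j(\lambda_j/\delta_j)^{1/\beta}=o\big(\rho_j(\lambda_j/\rho_j)^{1/\beta}\big).$$
Thus, for each fixed $T$ and all large $j$, the family $\mathcal D_{\rho_j}$ contains every dyadic cube with side in $[\lambda_j/T,T\lambda_j]$ and centre in $B(y_j,T\lambda_j)$.

Apply the first inequality in (17) to a grid of such cubes with side in $[\lambda_j/T,2\lambda_j/T]$. Letting $j\to\infty$ and then $T\to\infty$ gives (c), by uniform continuity of $\zeta$.

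Now let $y_j'$ and $r_j$ be the centre and side of a dyadic cube containing $y_j$, with $r_j\in[K\lambda_j,2K\lambda_j]$. By (13) and the second inequality in (17), $|b|\le CK^{-\alpha/2}$ for every $K\ge K_0$. So $b=0$, whereas (19) gives $|b|\ge\frac12$. ∎

## 6. Proof of Theorem 3

The variables $Y_i=F(X_i)$ are i.i.d. with law $\mu$. Let $\mu_n$ be their empirical measure, and let $u=\varphi_{P_n}-\varphi$.

### Proof of (i)

Take $\epsilon$ from Proposition 5. After decreasing $\rho_0$, we claim that for $\rho\le\rho_0$,
$$\mathbb P\big(P_n\text{ is not }(\epsilon,\rho)\text{-good}\big)\le C\exp(-cn\rho^d/L(\rho)).\tag{20}$$
We may assume $n\rho^d\ge L(\rho)$, so that $\rho\ge n^{-1/d}$.

We use three known facts.

- The stability bound $\|\nabla u\|_2\le CW_2(P_n,P)$ holds [20, Theorem 6].
- We have $\mathbb EW_2(P_n,P)\le Cn^{-1/d}\log(en)$, for instance by the $W_\infty$ bounds of [21, Theorem 1.1].
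- The measure $P$ is a bounded perturbation of a Gaussian restricted to a convex set, so it satisfies a logarithmic Sobolev inequality. Hence $P^{\otimes n}$ has dimension-free Gaussian concentration [22, Chapter 5].

The function $(X_1,\dots,X_n)\mapsto W_2(P_n,P)$ is $n^{-1/2}$-Lipschitz, and its mean is at most $C\rho^{1-\beta/2}$. For $\rho_0$ small it follows that
$$\mathbb P(\|\nabla u\|_2>\rho^{1-\beta})\le e^{-cn\rho^2}.$$

By Lemma 1(b), $g_{y,r}(Y_1)$ is centred, is bounded by $Cr^{1-d}$, and has second moment at most $Cr^{2-d}L(r)$. The indicator of a cube of side $r$ has variance at most $Cr^d$. By Bernstein's inequality, a given cube of side $r$ violates (17) with probability at most $C\exp(-cnr^d/L(r))$.

The family $\mathcal D_\rho$ has at most $C2^{id/\beta}$ cubes with side in $[2^i\rho,2^{i+1}\rho)$. So the probability that some cube violates (17) is at most
$$C\sum_{i\ge0}2^{id/\beta}\exp\big(-c2^{id}n\rho^d/L(\rho)\big)\le C\exp(-cn\rho^d/L(\rho)).$$
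This proves (20). Part (i) follows from Proposition 5 and the bound $U_{P_n}\le\operatorname{diam}\mathcal X$, after adjusting the constants.

### Proof of (ii)

Let $d=2$ and $\ell_n=\sqrt{\log n/n}$. Fix $T\ge1$, and put $\rho_n=T\ell_n$ and $\lambda_n=M\rho_n$. Let $\mathcal G_n$ be the event that $P_n$ is $(\epsilon,\rho_n)$-good. By (20),
$$\limsup_n\mathbb P(\mathcal G_n^c)\le Ce^{-cT^2}.$$
On $\mathcal G_n$, Proposition 5 and (18) give hypotheses (a) and (b) of Lemma 4 with $y_n=z$. For each $\zeta$, hypothesis (c) holds in probability, because the mean converges and the variance is $O(1/(n\lambda_n^2))$.

*Removing the mollifier.* Fix $K\ge1$, and put $r=K\lambda_n$ and $\chi=g_{z,r}-k(z,\cdot)$. By Lemma 1, $\int\chi\,d\mu=0$ and
$$|\chi(y)|\le C|y-z|^{-1}\min\{1,(r/|y-z|)^\alpha\}.$$
The part of $\chi$ on $B(z,n^{-1/2})$ has $L^1(\mu)$ norm $O(n^{-1/2})$. The remaining part has second moment $O(1+\log(r\sqrt n))=O(\log\log n)$. Hence
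$$\mathbb E\Big|\int g_{z,K\lambda_n}\,d\mu_n-S_n\Big|=O\Big(\sqrt{\frac{\log\log n}n}\Big)=o(\lambda_n).\tag{21}$$

*The expansion.* By a diagonal argument, every subsequence has a further subsequence along which, almost surely, (c) holds for all $\zeta$ and the difference in (21) is $o(\lambda_n)$ for every integer $K$.

Fix such an outcome, and any infinite set of these indices on which $\mathcal G_n$ holds. Lemma 4 gives a further subsequence and a vector $b$ such that
$$\frac{Q_{P_n}(z)-Q(z)}{\lambda_n}\to b,\qquad\limsup_n\Big|b-\frac{S_n}{\lambda_n}\Big|\le CK^{-\alpha/2}\quad\text{for all integers }K\ge K_0.$$
Along it, $(Q_{P_n}(z)-Q(z)-S_n)/\lambda_n\to0$. By the subsequence criterion,
$$\mathbf 1_{\mathcal G_n}\,\big(Q_{P_n}(z)-Q(z)-S_n\big)/\ell_n\to0\quad\text{in probability.}$$
Letting $T\to\infty$ proves (1).

*The limit law.* Put $\xi_i=k(z,Y_i)\mathbf 1\{|Y_i-z|>n^{-1/2}\}$. By Lemma 1,
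$$\mathbb E\Big|S_n-\frac1n\sum_i\xi_i\Big|+|\mathbb E\xi_1|=O(n^{-1/2}),\qquad|\xi_i|\le C\sqrt n=o(\sqrt{n\log n}).$$
Use Lemma 1(c) with $z_0=z$, and substitute $z-y=A_0^{1/2}w$. This gives
$$\mathbb E[\xi_1\otimes\xi_1]=\frac{f(z)}{4\pi^2\sqrt{\det A_0}}\,A_0^{-1/2}\Big(\int_{n^{-1/2}<|w|<1}\frac{w\otimes w}{|w|^4}\,dw\Big)A_0^{-1/2}+o(\log n).$$
The integral equals $\frac\pi2(\log n)\,\mathrm{Id}$. Also $f(z)A_0^{-1}=H(z)$ and $\det A_0=f(z)\,p(Q(z))$. The Lindeberg central limit theorem now gives the stated limit for $S_n/\ell_n$. By (1), it also holds for $(Q_{P_n}(z)-Q(z))/\ell_n$.

### Proof of (iii)

Let $d\ge3$ and $\xi_i=n^{1/d-1}k(z,Y_i)$, so that $n^{1/d}S_n=\sum_i\xi_i$. Let $(\xi_i')$ be an independent copy of $(\xi_i)$. Fix $\lambda>0$. By Lemma 1(c), for large $n$,
$$\mathbb P(|\xi_1-\xi_1'|>4\lambda)\ge\mathbb P(|\xi_1|>5\lambda)\,\mathbb P(|\xi_1'|\le\lambda)\ge c\lambda^{-d'}/n.$$
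Lévy's inequality for independent symmetric vectors [23, Proposition 2.3] gives
$$2\,\mathbb P(n^{1/d}|S_n|>2\lambda)\ge\mathbb P\Big(\Big|\sum_i(\xi_i-\xi_i')\Big|>4\lambda\Big)\ge\frac12\,\mathbb P\Big(\max_i|\xi_i-\xi_i'|>4\lambda\Big)\ge\frac12\big(1-e^{-c\lambda^{-d'}}\big).$$
By part (i), $\mathbb P(n^{1/d}|Q_{P_n}(z)-Q(z)|>\lambda)\le Ce^{-c\lambda^d}$. Therefore
$$\liminf_n\mathbb P\big(n^{1/d}|Q_{P_n}(z)-Q(z)-S_n|>\lambda\big)\ge\frac14\big(1-e^{-c\lambda^{-d'}}\big)-Ce^{-c\lambda^d}.$$
For large $\lambda$, the right side is at least a constant multiple of $\lambda^{-d'}$. ∎
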